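# Exact geometric phase of Wannier-Stark ladders at any driving frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clock states driven by two detuned lasers form a two-band Wannier-Stark ladder, whose geometric phase is known to be quantized under slow driving. We obtain this phase exactly at every driving frequency, for two bands and for any number of cyclically coupled states. The couplings, Floquet states and geometric phases are all expressed through convergent sums over occupations of the ladder levels. We prove that, at a fixed product of couplings, each admissible set of quasienergies and geometric phases is produced by exactly one drive. This classifies the drives whose phase is exactly quantized. For lasers placed symmetrically about resonance, the phase of the Floquet state of lower mean energy jumps by exactly $\pi$ at the band transition, however fast the drive. The winding number can then be read from the sign of a population imbalance.

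## I. Introduction

A periodic drive supplies an atom with a synthetic lattice of Floquet harmonics, tilted by the driving frequency $\omega$. Cai and Yi [1] showed that for the clock states of $^{171}$Yb under two lasers this lattice is a Su-Schrieffer-Heeger (SSH) or Rice-Mele chain. In the adiabatic limit, one Bloch oscillation then yields the Zak phase [2,3], which is quantized for the SSH chain. Outside that limit they studied the loss of quantization numerically and in perturbation theory. The spectrum of the same ladder has been analyzed at weak and strong fields [4], and the equivalent elliptically polarized Rabi problem has been treated by recursively defined power series [5] and by exact-WKB methods [6]. Most recently, Gao *et al.* [7] determined the ladder offset from a strong-field series with a finite radius of convergence, and from a numerically integrated propagator. None of these works gives an explicit expression for the nonadiabatic geometric phase [8] that holds for all drives.

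In this work we remove the adiabatic condition and allow any number $N$ of bands. We show that the geometric phase of the $\mu$th ladder is

$$\gamma_\mu=2\pi\,\partial_{\eta_\mu}\ln\tau_0 ,$$

where $\tau_0$ is an explicit sum of positive terms and $\eta_\mu$ acts as a chemical potential for that ladder. Convexity of $\ln\tau_0$ then makes the quasienergies and geometric phases global coordinates on the space of drives. For two bands, we also show that the $\pi$ jump at the band transition survives at every frequency, once the Floquet states are ordered by mean energy as proposed in Refs. [9,10].

The sums that we use are known in another setting. Up to normalization they are the dual partition functions of Nekrasov and Okounkov [11], which are related to radial Toda equations [12]. For $N=2$ they are Painlevé III tau functions [13,14]. The linear system of Ref. [14] has the form of our Schrödinger equation in the variable $e^{i\omega t}$, so the two-band relation between couplings and quasienergy is implicit in that theory. To our knowledge, the formula for the geometric phase, the global inversion and the exact jump are new. Our derivation does not rely on Refs. [11–14].

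Section II introduces the model. Section III derives the exact solution, and Sec. IV applies it to quantization and to the band transition. Detection is discussed in Sec. V, and Sec. VI concludes.

## II. Wannier-Stark ladder as a tilted chain

One group of clock states in Ref. [1] is governed by

$$H(t)=\frac{\Delta}{2}\sigma_z+\frac{\Omega_0+\Omega\cos\omega t}{2}\sigma_x+\frac{\Omega\sin\omega t}{2}\sigma_y ,\tag{1}$$

with $\Omega_0,\Omega,\omega>0$, period $T=2\pi/\omega$ and $\hbar=1$. The other group follows on conjugating by $\sigma_x$ and reversing $\Delta$. The underlying SSH bands have winding number $\nu=1$ for $\Omega>\Omega_0$ and $\nu=0$ for $\Omega<\Omega_0$.

More generally, we consider $N\ge2$ states coupled in a ring, with a net detuning $\omega$ around the ring:

$$\frac{H(t)}{\omega}=\sum_{j=0}^{N-1}d_j|j\rangle\langle j|+\Big[\sum_{j=1}^{N-1}h_j|j\rangle\langle j-1|+h_Ne^{i\omega t}|0\rangle\langle N-1|+\text{H.c.}\Big].\tag{2}$$

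We take $h_j>0$ and $\sum_{j=0}^{N-1} d_j=0$, and write $z=\prod_{j=1}^Nh_j^2$. Equation (1) is the case $N=2$, with $|0\rangle=|g\rangle$, $|1\rangle=|e\rangle$ and

$$h_1=\frac{\Omega_0}{2\omega},\qquad h_2=\frac{\Omega}{2\omega},\qquad d_1=-d_0=\frac{\Delta}{2\omega}.$$

We write a Floquet solution as $e^{-iE\omega t}|\phi(t)\rangle$, with $|\phi(t)\rangle=\sum_{n\in\mathbb Z}\sum_{j=0}^{N-1}f(j+nN)e^{in\omega t}|j\rangle$. The Schrödinger equation becomes

$$(Jf)(j)\equiv h_jf(j-1)+d_jf(j)+h_{j+1}f(j+1)=Ef(j)\tag{3}$$

on $\ell^2(\mathbb Z)$, where $h_{j+N}=h_j$ and $d_{j+N}=d_j+1$. This is a tilted chain with $N$ sites per cell. The operator $J$ differs from the cell index $\hat n=\lfloor j/N\rfloor$ by a bounded operator, so its spectrum is discrete.

Every eigenvalue is simple. Indeed, the Wronskian $h_j[f(j-1)g(j)-f(j)g(j-1)]$ of two eigenvectors with the same $E$ is independent of $j$ and vanishes at infinity. By Floquet's theorem, the one-period propagator, which lies in $SU(N)$, therefore has $N$ distinct eigenvalues. The spectrum of $J$ consists of $N$ ladders $\lambda_\mu+\mathbb Z$ that never cross, and $\sum_\mu\lambda_\mu$ is an integer. Moving a window of $N$ consecutive levels up by one level raises its sum by one, so there is a unique labeling with

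$$\lambda_1<\dots<\lambda_N<\lambda_1+1,\qquad \sum_\mu\lambda_\mu=0.\tag{4}$$

Let $\phi_\mu$ be the normalized Floquet state with $E=\lambda_\mu$, and let $\bar E_\mu$ be the period average of $\langle\phi_\mu|H|\phi_\mu\rangle$. Its geometric phase [8] is

$$\gamma_\mu=i\int_0^T\langle\phi_\mu|\dot\phi_\mu\rangle\,dt=-2\pi\langle\hat n\rangle=2\pi\Big(\frac{\bar E_\mu}{\omega}-\lambda_\mu\Big).\tag{5}$$

The labeling (4) defines $\gamma_\mu$ as a real number, not only modulo $2\pi$. Since $H$ is traceless, $\sum_\mu\gamma_\mu=0$. Analytic perturbation theory for simple eigenvalues [15] shows that $\lambda_\mu$ and $\gamma_\mu$ are real-analytic functions of the $h_j$ and $d_j$.

## III. Exact geometric phase in Floquet dynamics

We start from the spectrum, construct a chain that has it, and finally show that every chain arises in this way. Choose any $\lambda$ obeying Eq. (4), any $z>0$, and real $\eta_1,\dots,\eta_N$ with zero sum. Derivatives in $\eta_\mu$ are taken before this constraint is imposed.

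*Sums over occupations.* Let $\Lambda=\bigcup_\mu(\lambda_\mu+\mathbb Z)$ be the set of levels, and let $S_0=\{\lambda_\mu+n:n<0\}$ be a filled sea. A configuration is a set $S\subset\Lambda$ with finitely many particles $P=S\setminus S_0$ and holes $Q=S_0\setminus S$. We write $m_\mu(S)$ for the number of particles minus the number of holes on ladder $\mu$, and call $c(S)=\sum_\mu m_\mu(S)$ the charge. Define

$$G(E)=\prod_{\mu=1}^N\frac1{\Gamma(E+1-\lambda_\mu)},\qquad w_E=z^Ee^{\eta_\mu}\quad(E\in\lambda_\mu+\mathbb Z).$$

The entire function $G$ has simple zeros exactly on $S_0$. With $V$ the Vandermonde determinant, we assign to $S$ the positive weight

$$W(S)=\frac{V(P)^2\,V(Q)^2}{\prod_{p\in P,\,q\in Q}(p-q)^2}\;\prod_{p\in P}w_pG(p)^2\;\prod_{q\in Q}\frac1{w_qG'(q)^2},\tag{6}$$

and set

$$\tau_j=\sum_{c(S)=j}W(S).\tag{7}$$

We denote by $\rho_j(E)$ the probability that $E\in S$ in the distribution $W/\tau_j$ on configurations of charge $j$.

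The function $G_S(E)=G(E)\prod_{p\in P}(E-p)/\prod_{q\in Q}(E-q)$ has simple zeros exactly on $S$. Adding a particle or filling a hole in Eq. (6) gives the same rule,

$$W(S\cup\{E\})=w_E\,G_S(E)^2\,W(S),\qquad E\in\Lambda\setminus S.\tag{8}$$

Any two configurations are connected by finitely many additions and removals, so Eq. (8) fixes $W$ up to normalization.

The sums converge for all parameters. At charge zero, Cauchy's determinant formula shows that $W(S)$ is the square of the $P\times Q$ minor of the matrix

$$A_{pq}=\sqrt{\frac{w_p}{w_q}}\,\frac{G(p)}{G'(q)\,(p-q)}.$$

Hence $\tau_0=\det(1+AA^{\mathsf T})\le\exp\sum_{p,q}A_{pq}^2$. For $p=\lambda_\mu+n$ and $q=\lambda_\mu-1-n$, both $|G(p)|$ and $1/|G'(q)|$ are bounded by $(n!)^{-N}$ times a power of $n+1$. The second bound uses the reflection formula for $\Gamma$. Since distinct levels are separated by a positive distance, the exponent is finite.

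For charge $j$, fix a reference configuration $S_j$ of that charge. By Eq. (8), $W(S)/W(S_j)$ is given by Eq. (6) with $S_j$ as the sea and $G_{S_j}$ in place of $G$. Because $G_{S_j}/G$ is rational, the same estimate applies. These bounds also hold for $\sum|W|$, locally uniformly for complex parameters near the real ones. Each $\tau_j$ is therefore analytic and can be differentiated term by term.

*Construction of the chain.* We use the standard formulas for orthogonal polynomials [16]. For positive weights $v_x$ on a finite set of real points, put $D_k=\sum_{|X|=k}V(X)^2\prod_{x\in X}v_x$. The orthonormal polynomials are

$$p_k(E)=\frac1{\sqrt{D_kD_{k+1}}}\sum_{|X|=k}V(X)^2\prod_{x\in X}v_x\,(E-x).\tag{9}$$

They satisfy $Ep_k=a_kp_{k-1}+b_kp_k+a_{k+1}p_{k+1}$, with $a_k^2=D_{k+1}D_{k-1}/D_k^2$ and $b_k=\sum_xx\,v_xp_k(x)^2$. The ratio $D_{k+1}/D_k$ is the least squared norm of a monic polynomial of degree $k$. Differentiating this minimum gives

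$$v_x\,p_k(x)^2=v_x\,\partial_{v_x}\ln(D_{k+1}/D_k).\tag{10}$$

We apply these formulas on $\Lambda_L=\{\lambda_\mu+n:-L\le n<L\}$, with $v_x=w_xG(x+L)^2$. Gamma-function weights on two interlaced lattices were studied in Ref. [17]. Since $z\partial_zv_x=xv_x$, Eq. (10) gives $b_k=z\partial_z\ln(D_{k+1}/D_k)$.

Suppose that $S$ agrees with $S_0$ outside $\Lambda_L$, and put $X=S\cap\Lambda_L$. The identity $\Gamma(y+1)=y\Gamma(y)$ gives

$$G_S(E)=G(E+L)\prod_{x\in X}(E-x),$$

where $G(E+L)>0$ on $\Lambda_L$. Thus $V(X)^2\prod_{x\in X}v_x$ obeys the rule (8), and equals $W(S)$ up to a factor independent of $S$. Up to the same factor, $D_{NL+j}$ is the partial sum of $\tau_j$ over such configurations. This factor cancels from $a_k$, $b_k$, $p_k$ and Eq. (10).

Now let $L\to\infty$ with $j=k-NL$ fixed. The coefficients $a_k$ and $b_k$ converge to

$$h_j=\frac{\sqrt{\tau_{j+1}\tau_{j-1}}}{\tau_j},\qquad d_j=z\partial_z\ln\frac{\tau_{j+1}}{\tau_j},\tag{11}$$

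and for each $E\in\Lambda$ the quantity $\sqrt{v_E}\,p_k(E)$ converges to

$$f_E(j)=\sqrt{\frac{w_E}{\tau_j\tau_{j+1}}}\;\sum_{c(S)=j}W(S)\,G_S(E).\tag{12}$$

The last sum converges absolutely, because Eq. (8) and the Cauchy-Schwarz inequality give $\sum_{c(S)=j} W(S)\sqrt{w_E}\,|G_S(E)|\le\sqrt{\tau_j\tau_{j+1}}$. The three-term recurrence becomes $Jf_E=Ef_E$, and Eq. (10) becomes

$$f_E(j)^2=\rho_{j+1}(E)-\rho_j(E).\tag{13}$$

*Translation by one cell.* Let $S+1$ denote $S$ with every level raised by one, so that $c(S+1)=c(S)+N$. The identity $G_{S+1}(E+1)=G_S(E)$ holds for $S_0$ by the functional equation of $\Gamma$, and it is preserved when a level is added or removed. Since $w_{E+1}=zw_E$, Eq. (8) yields $W(S+1)=Cz^{c(S)}W(S)$. The constant is

$$C=W(S_0+1)=\prod_{\mu<\mu'}\frac{\sin^2\pi(\lambda_\mu-\lambda_{\mu'})}{\pi^2},$$

where we used $\sum\lambda_\mu=\sum\eta_\mu=0$. It follows that

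$$\tau_{j+N}=Cz^j\tau_j,\qquad \rho_{j+N}(E+1)=\rho_j(E).\tag{14}$$

Inserting the first relation into Eq. (11), we find

$$h_{j+N}=h_j,\qquad d_{j+N}=d_j+1,\qquad \prod_{j=1}^Nh_j^2=z,\qquad \sum_{j=0}^{N-1}d_j=0.$$

The chain that we have built is therefore of the form (3).

Each configuration contains all sufficiently low levels and no sufficiently high ones. By dominated convergence, $\rho_{nN}(E)=\rho_0(E-n)$ tends to $1$ as $n\to+\infty$ and to $0$ as $n\to-\infty$. Summing Eq. (13) then gives

$$\sum_{j\in\mathbb Z}f_E(j)^2=1,\qquad \rho_j(E)=\sum_{i<j}f_E(i)^2.\tag{15}$$

The $f_E$ are thus normalized eigenvectors. They form $N$ distinct ladders and so exhaust the spectrum.

*Geometric phase.* The weight $W(S)$ depends on $\eta$ only through the factor $\exp\sum_\mu\eta_\mu m_\mu$. Hence $\partial_{\eta_\mu}\ln\tau_0$ is the mean of $m_\mu$,

$$\partial_{\eta_\mu}\ln\tau_0=\sum_{n\ge0}\rho_0(\lambda_\mu+n)-\sum_{n<0}\big[1-\rho_0(\lambda_\mu+n)\big].$$

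By Eqs. (14) and (15), $\rho_0(\lambda_\mu+n)$ is the probability that $\hat n<-n$ in the eigenstate $f_{\lambda_\mu}$. The right-hand side is therefore

$$\sum_{k\ge1}\Pr(\hat n\le-k)-\sum_{k\ge1}\Pr(\hat n\ge k)=-\langle\hat n\rangle .$$

Comparison with Eq. (5) gives

$$\boxed{\ \gamma_\mu=2\pi\,\partial_{\eta_\mu}\ln\tau_0\ }\tag{16}$$

This is a finite-field counterpart of the relation between Wannier centers and polarization [18]. Summing Eq. (13) over a ladder shows likewise that the period-averaged population of $|j\rangle$ in $\phi_\mu$ is $\partial_{\eta_\mu}\ln(\tau_{j+1}/\tau_j)$.

*Completeness.* Fix $z$. The chains with this value of $z$ form a manifold $\mathcal M\simeq\mathbb R^{2N-2}$. Let $\mathcal N$ be the set of pairs $(\lambda,y)$, where $\lambda$ obeys Eq. (4) and $y\in\mathbb R^N$ has zero sum. It also has dimension $2N-2$. Equation (11) defines an analytic map $\Phi:\mathcal N\to\mathcal M$, with $y=\eta$. Section II defines an analytic map $\Psi:\mathcal M\to\mathcal N$, which sends a chain to $(\lambda,\gamma/2\pi)$. By Eq. (16), their composition is

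$$R=\Psi\circ\Phi:\ (\lambda,\eta)\mapsto(\lambda,\nabla_\eta\ln\tau_0).$$

Every integer vector $m$ with zero sum occurs in $\tau_0$ with positive weight. The Hessian of $\ln\tau_0$, which is the covariance matrix of $m$, is therefore positive definite on the hyperplane $\sum\eta_\mu=0$. Keeping single terms in the sum also gives, for each positive integer $k$,

$$\ln\tau_0\ge k\max_{\mu,\mu'}(\eta_\mu-\eta_{\mu'})-C_k ,$$

with $C_k$ independent of $\eta$. Thus $\ln\tau_0-y\cdot\eta$ has exactly one critical point on the hyperplane for every $y$, and it is nondegenerate. This makes $R$ an analytic diffeomorphism of $\mathcal N$.

It follows that $\Phi$ is injective and has an injective differential. The dimensions agree, so its image is open. The image is also closed, because it is the fixed-point set of the continuous map $\Phi\circ R^{-1}\circ\Psi$. Since $\mathcal M$ is connected, $\Phi$ is onto. Both $\Phi$ and $\Psi=R\circ\Phi^{-1}$ are therefore analytic diffeomorphisms.

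We have proved the following, with no condition on the frequency or the band gaps.

**Main result.** *Every Hamiltonian (2) is given by Eq. (11) for exactly one pair $(\lambda,\eta)$. Its quasienergies are $\omega\lambda_\mu$ modulo $\omega$, its Floquet states are given by Eq. (12), and its geometric phases by Eq. (16). Conversely, for each $z>0$, each $\lambda$ obeying Eq. (4), and each real $\gamma$ with zero sum, exactly one Hamiltonian (2) has these data, and it depends analytically on them.*

The propagator is $U(t)=\sum_\mu e^{-i\lambda_\mu\omega t}|\phi_\mu(t)\rangle\langle\phi_\mu(0)|$. The solution thus also determines the fidelity and the interference phase that Ref. [1] computed numerically.

## IV. Quantization beyond the adiabatic regime

We return to Eq. (1) and set $\lambda_2=-\lambda_1=\lambda\in(0,\tfrac12)$ and $\eta_2=-\eta_1=\eta/2$. Let $\gamma$ be the geometric phase of the state with quasienergy $\omega\lambda$, and let $\bar s_z$ be its period-averaged imbalance $\langle\sigma_z\rangle$. With $z=(\Omega\Omega_0/4\omega^2)^2$, the solution reads

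$$\begin{aligned}
\frac{\Omega_0}{2\omega}&=\frac{\sin2\pi\lambda}{\pi}\,\frac{\tau_0}{\tau_1},&\qquad \frac{\Delta}{2\omega}&=z\partial_z\ln\frac{\tau_0}{\tau_1},\\
\gamma&=2\pi\,\partial_\eta\ln\tau_0,& \bar s_z&=2\,\partial_\eta\ln\frac{\tau_0}{\tau_1}.
\end{aligned}\tag{17}$$

The first terms of the sums are

$$\tau_0=1+\frac z{2\lambda^2}+\sum_\pm\frac{\Gamma(\mp2\lambda)^2}{\Gamma(2\pm2\lambda)^2}\,e^{\pm\eta}z^{1\pm2\lambda}+\cdots,\qquad
\tau_1=\sum_\pm\frac{e^{\pm\eta/2}z^{\pm\lambda}}{\Gamma(1\pm2\lambda)^2}+\cdots.$$

The single-laser limits provide two checks. Taking $z\to0$ at fixed $e^\eta z^{2\lambda}$ switches off $\Omega$, and Eq. (17) gives the Rabi result $2\omega\lambda=\sqrt{\Delta^2+\Omega_0^2}$ with $\gamma=0$. Taking $z\to0$ at fixed $e^{-\eta}z^{1-2\lambda}$ switches off $\Omega_0$. Then $\tau_0\to1+\tan^2(\beta/2)$, which defines $\beta$, and Eq. (17) gives

$$\Omega=(1-2\lambda)\,\omega\sin\beta,\qquad \omega-\Delta=(1-2\lambda)\,\omega\cos\beta,\qquad \gamma=-\pi(1-\cos\beta).$$

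This is the solid-angle formula for a rotating field [8].

The quantization found in Ref. [1] is the limit $\omega\to0$ at $\Delta=0$ and $\Omega\ne\Omega_0$. If $\lambda$ stays away from the resonant values $0$ and $\tfrac12$, the adiabatic theorem shows that the Floquet states follow the bands up to $O(\omega)$. Their mean energies are then correct up to $O(\omega^2)$, so $\gamma=\pi\nu+O(\omega)$ modulo $2\pi$.

At finite frequency, the main result identifies all cases of exact quantization. *For any $\omega$ and any $\Omega\Omega_0$, the drives with $\gamma=\pi l$ form, for each integer $l$, a single analytic curve in the plane $(\Omega/\Omega_0,\Delta)$. Each $\lambda\in(0,\tfrac12)$ occurs exactly once on this curve.* The corresponding drive is obtained by minimizing the convex function $\ln\tau_0-l\eta/2$ and inserting the minimizer into Eq. (17). In the same way, there is exactly one drive for each $\lambda$ with $\gamma=-2\pi\lambda$. By Eq. (5), its cycle has no dynamical phase.

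Since $\gamma$ is analytic, a continuously followed Floquet state shows no sharp transition at finite $\omega$. The transition is nevertheless present, as the following sum rule shows. Let $K_1$ and $K_2$ be the parts of $J$ that hop along the bonds $h_1$ and $h_2$, and let $\sigma_z$ act as $+1$ on odd sites and $-1$ on even sites. We use the generator of the Toda flow [19],

$$(Bf)(j)=h_{j+1}f(j+1)-h_jf(j-1).$$

Direct multiplication gives

$$[J,B]=-\frac\Delta\omega K_1-\Big(1-\frac\Delta\omega\Big)K_2+2(h_1^2-h_2^2)\,\sigma_z .$$

The commutator has zero mean in every eigenstate of $J$. Each Floquet state therefore satisfies

$$\Delta\langle K_1\rangle+(\omega-\Delta)\langle K_2\rangle=\frac{\Omega_0^2-\Omega^2}{2\omega}\,\bar s_z .\tag{18}$$

Whenever the left-hand side is nonzero, its sign relative to $\bar s_z$ is $(-1)^\nu$. This includes the case $\Delta=0$ of Ref. [1].

The result is simplest for $\Delta=\omega/2$, where the two lasers lie symmetrically about the clock transition. Then $J=\hat x+K$, with $\hat x=j/2-1/4$ and $K=K_1+K_2$. This is the SSH chain with equally spaced sites in a uniform field. In the frame rotating at the clock frequency, the mean energy of a Floquet state is $\mathcal E=\omega\langle K\rangle$, and Eq. (18) becomes

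$$\omega\,\mathcal E=(\Omega_0^2-\Omega^2)\,\bar s_z .\tag{19}$$

The geometric phase in that frame is

$$\zeta=\gamma-\frac\pi2\bar s_z=-2\pi\langle\hat x\rangle .$$

It follows Zak's convention of including the site positions, and its difference from $\gamma$ vanishes for adiabatic band states. For the state with quasienergy $\omega\lambda$, Eq. (17) gives $\zeta=\pi\partial_\eta\ln(\tau_0\tau_1)$.

The two Floquet states have opposite $\mathcal E$, because the coupling is traceless. Fix $\omega$ and $\Omega\Omega_0$, and vary $u=\ln(\Omega/\Omega_0)$. The function $\mathcal E(u)$ is analytic, and we claim that it is not identically zero. Let $h_1\to\infty$ through values with $\sqrt{h_1^2+1/16}\in\mathbb Z+\tfrac14$. The isolated $h_1$ dimers then have simple levels spaced by $\tfrac12$, while the remaining coupling $h_2=\sqrt z/h_1$ tends to zero. The eigenvectors differ from the dimer states by $O(h_2)$, so $|\langle K\rangle|=h_1+O(1)$, which proves the claim.

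The zeros of $\mathcal E(u)$ are thus isolated. Away from them there is a unique lower state, the one with $\mathcal E<0$, and we denote its phase and imbalance by $\zeta_-$ and $\bar s_{z,-}$.

A shift by one site exchanges $\Omega$ and $\Omega_0$, preserves $\mathcal E$, and changes $\langle\hat x\rangle$ by $\tfrac12$. Hence $\zeta_-(u)-\zeta_-(-u)=\pi$ modulo $2\pi$. At $u=0$ this shift maps the spectrum to itself, displaced by $\tfrac12$, which forces $\lambda=\tfrac14$. Equation (19) gives $\mathcal E=0$ there, so the two Floquet states have $\zeta=\pm\pi/2$. Each one-sided limit of $\zeta_-$ is one of these two values, and the shift relation shows that the limits differ. Together with Eq. (19), this proves the following.

**Exact transition.** *For $\Delta=\omega/2$ and every $\omega>0$, the phase $\zeta_-$ jumps by exactly $\pi$ as $u$ passes through zero at fixed $\Omega\Omega_0$. Wherever the lower state is defined, the band winding number is*

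$$\nu=\tfrac12\big(1+\operatorname{sgn}\bar s_{z,-}\big).\tag{20}$$

The other zeros of $\mathcal E$ are Floquet resonances, at which $\bar s_z=0$. The phase $\zeta_-$ may jump there as well. However, $\bar s_{z,-}$ has the same sign on both sides of a resonance, so Eq. (20) singles out the band transition.

## V. Detection

At $\Delta=\omega/2$, the relation $\lambda=\langle\hat x\rangle+\langle K\rangle$ and Eq. (19) give

$$\zeta=2\pi\Big[\frac{\Omega_0^2-\Omega^2}{\omega^2}\,\bar s_z-\lambda\Big]\tag{21}$$

for the state with quasienergy $\omega\lambda$. This state can be prepared by a single rotation, with angles fixed by Eq. (12). The offset $\lambda$ follows from the stroboscopic oscillation of a superposition of the two Floquet states. The nonadiabatic geometric phase is thus accessible from clock-state populations alone.

The winding number can also be obtained in one Bloch period, without preparing a Floquet state. This is useful because the adiabatic interference scheme of Ref. [1] measures twice the Zak phase. That quantity vanishes modulo $2\pi$ in both band topologies, so it has to be followed continuously in time.

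Keep $\Delta=\omega/2$ and start from $|\psi(0)\rangle=(|e\rangle+|g\rangle)/\sqrt2$, as in Ref. [1]. The transformation $e^{i\omega t\sigma_z/4}$ turns Eq. (1) into

$$H'(t)=\frac{\Omega+\Omega_0}2\cos\frac{\omega t}2\,\sigma_x+\frac{\Omega-\Omega_0}2\sin\frac{\omega t}2\,\sigma_y .$$

In this frame the Bloch vector obeys $\dot s_x'=(\Omega-\Omega_0)\sin(\omega t/2)\,s_z$, and $s_z$ is the same in both frames. Initially $s_x'=1$. At $t=T$ the transformation is a rotation by $\pi$ about the $z$ axis, so $s_x'(T)=1-2F^2$, where $F=|\langle\psi(0)|\psi(T)\rangle|$ is the fidelity in the frame of Eq. (1). Integration gives

$$(\Omega_0-\Omega)\int_0^T\sin\frac{\omega t}2\;s_z(t)\,dt=2F^2 .\tag{22}$$

Whenever $F\ne0$, the weighted imbalance is positive for trivial bands and negative for topological bands. Fast driving can make this signal small, but it cannot reverse its sign.

## VI. Conclusion

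We have solved the Wannier-Stark ladder of $N$ cyclically coupled states at arbitrary driving frequency. Each geometric phase is $2\pi$ times the mean of an integer occupation number. Together with the quasienergies and the product of the couplings, these phases determine the drive uniquely. For two clock states, we have found all drives with exactly quantized phase. We have also shown that, with symmetrically detuned lasers, both the size and the position of the topological jump are independent of the frequency.

The solution is parametric. Passing from prescribed quasienergies and phases to the drive is a convex minimization, while the opposite direction requires solving Eq. (11) for its unique root. Many terms of the sums contribute deep in the adiabatic regime, where asymptotic methods remain more convenient. The derivation relies on nearest-neighbor hopping, and whether longer-range chains with higher winding numbers admit a similar solution remains open.
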